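\documentclass[12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}
\title{Stationary cascades and nonlinear Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the nonlinear counterpart of the Mandelbrot--Kahane problem for a class of stationary cascades on the circle, which includes the compound Poisson cascades of Barral and Mandelbrot. Throughout the subcritical range, the Verblunsky coefficients are almost surely $O(n^{-1/2+\varepsilon})$, and the exponent $1/2$ is optimal. We also show that the singular measures $|\varphi_n|^2d\mu$, where $\varphi_n$ are the orthonormal polynomials, equidistribute with discrepancy $O(n^{-1+\varepsilon})$.
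\end{abstract}
\subjclass[2020]{Primary 42C05, 60G57; Secondary 42A61, 60E15}
\keywords{Multiplicative cascades; Verblunsky coefficients; Nonlinear Fourier transform; Steklov problem}
\maketitle

\section{Introduction}

Mandelbrot \cite{M76} and Kahane \cite{K93} asked how fast the Fourier coefficients of a random multiplicative measure decay. The answer is now known for canonical cascades \cite{CHQW1,CLS}, for microcanonical cascades \cite{CHQW2} and, after the work of Garban and Vargas \cite{GV}, for Gaussian multiplicative chaos and related models \cite{LQT}. In each case the exponent depends on the weights, and it tends to zero at criticality.

A measure $\mu$ with infinite support on the unit circle $\T$ also has nonlinear Fourier coefficients. Let $\Phi_n$ be its monic orthogonal polynomials and let $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. The \emph{Verblunsky coefficients} $\alpha_n$, which lie in the unit disc $\D$, are defined by
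\[
\Phi_{n+1}(z)=z\Phi_n(z)-\overline{\alpha_n}\,\Phi_n^*(z).
\]
They determine $\mu$ up to a constant factor, and the differential of $\mu\mapsto(\alpha_n)$ at Lebesgue measure is the Fourier transform \cite{Simon}. The classical theorems of Szeg\H{o}, Baxter and Rakhmanov give decay of $\alpha_n$ when $\mu$ has an almost everywhere positive density. They do not apply to cascades, which are singular.

To our knowledge, the decay rate of $\alpha_n$ has been determined for only one multiplicative model. For the Gaussian chaos of the free field on the circle, Chhaibi and Najnudel \cite{CN} proved that the $\alpha_n$ are independent, with explicit laws of size $n^{-1/2}$. Their proof starts from the coefficients and identifies the resulting measure, so it relies on exact solvability. We start from the measure and show that the exponent $1/2$ is universal.

\subsection{Statement of the main result}

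Let $m$ be normalized arc length, let $|I|=m(I)$, and let $\cD_j$ be the family of dyadic arcs of length $2^{-j}$. Write $\TV(h;I)$ for the total variation of $h$ on the closure of $I$, and put $[h]_I=\sup_I|h|+\TV(h;I)$.

The \emph{layers} of the cascade are real right-continuous random functions $X_1,X_2,\dots$ on $\T$ with the following properties.
\begin{itemize}
\item[(H1)] \emph{Stationarity.} The law of $X_j$ is rotation invariant, and $\E[e^{X_j(x)}]=1$.
\item[(H2)] \emph{Locality.} There are independent random elements $\xi_I$, $I\in\bigcup_{j\ge1}\cD_j$, such that for $I\in\cD_j$ the restriction $X_j|_I$ is a function of $\xi_I$ and of the elements attached to the two neighbours of $I$ in $\cD_j$.
\item[(H3)] \emph{Regularity.} For each $p<\infty$ there is $C_p$ such that $\|[X_j]_I\|_{L^p(\PP)}\le C_p$ for all $j$ and all arcs $I$ of length $2^{-j}$.
\item[(H4)] \emph{Subcriticality.} $\sup_j\E[e^{p_0X_j(x)}]<2^{p_0-1}$ for some $p_0\in(1,2]$.
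\end{itemize}
The layers may have jumps, and they need not be rescaled copies of each other. By Kahane's theory \cite{K87}, the measures $e^{X_1+\dots+X_j}m$ almost surely converge weakly to a measure $\mu_\infty$. In analogy with the Fourier dimension, set
\[
\dim_{NF}(\mu)=\sup\{D\ge0:\ |\alpha_n|^2=O(n^{-D})\}.
\]

\begin{theorem}[Nonlinear Fourier dimension]\label{thm}
Assume {\rm(H1)--(H4)}, and let $\mu=e^{h_0}\mu_\infty$, where $h_0$ is a fixed real function of bounded variation. Almost surely,
\[
\alpha_n=O(n^{-1/2+\varepsilon})\quad\text{for every }\varepsilon>0 .
\]
If $\sum_j\E[X_j(1)]=-\infty$, then $\dim_{NF}(\mu)=1$ almost surely.
\end{theorem}

By Jensen's inequality, $\E[X_j(1)]<0$ unless $X_j=0$. The last hypothesis therefore only excludes layers that become trivial at a summable rate.

\subsection{Discussions on examples and on the Steklov problem}

Consider a Poisson process of arcs with centre $y$, length $s\in(0,1]$ and intensity $\theta\,dm(y)\,s^{-2}ds$. Each arc multiplies the density by an independent copy of a weight $W>0$, $W\not\equiv1$. After normalization, this is the circular version of the cascade of Barral and Mandelbrot \cite{BM}. The arcs with $2^{-j}<s\le2^{1-j}$ form the $j$-th layer, and
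\[
\E[e^{pX_j(x)}]=2^{\theta\,\E[W^p-1-p(W-1)]}.
\]
Suppose that $\log W$ has moments of all orders and that $W\in L^p$ for some $p>1$. Then Theorem~\ref{thm} applies in the whole subcritical range $\theta\,\E[W\log W-W+1]<1$.

For a Gaussian example, identify $\T$ with $\mathbb R/\mathbb Z$. Let $\mathcal W$ be a white noise, and let $\psi$ be smooth and supported in $(-\frac12,\frac12)$, with $\int\psi^2=1$. The layers
\[
X_j(x)=\gamma\int_{2^{-j}}^{2^{1-j}}\!\!\int_\T\psi\Big(\frac{x-y}{s}\Big)\frac{\mathcal W(dy,ds)}{s}-\frac{\gamma^2}{2}\log2
\]
satisfy the hypotheses for all $0<\gamma<\sqrt2$. The Hausdorff dimension of this chaos is $1-\gamma^2/2$. Its Fourier dimension can thus be arbitrarily small, while $\dim_{NF}=1$.

Let $\varphi_n$ be the orthonormal polynomials of $\mu$. The Steklov problem asks how strongly $|\varphi_n|^2$ can concentrate. Concentration is possible even for densities bounded from below \cite{ADT}, whereas $A_2$ densities give some higher integrability \cite{AAD}. For cascades we obtain the following.

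\begin{corollary}[Equidistribution]\label{cor}
Under {\rm(H1)--(H4)}, almost surely, for every $\varepsilon>0$,
\[
\sup_{J\text{ arc}}\Big|\int_J|\varphi_n|^2d\mu-|J|\Big|=O(n^{-1+\varepsilon}).
\]
\end{corollary}

\begin{remark*}
The proof uses rotation invariance, so it does not cover cascades on a fixed $b$-adic grid. For the solvable model, \cite{CN} gives the exact law of the coefficients, which is more than we prove.
\end{remark*}

\subsection{Outline of the proof of Theorem~\ref{thm}}

{\flushleft\it Step 1. Square-root decay at every scale.}
We study the Blaschke product $b_n=\varphi_n/\varphi_n^*$, which satisfies $b_n(0)=-\overline{\alpha_{n-1}}$, together with a second Schur function $g_n$ defined in \S\ref{sec-schur}.

\begin{proposition}\label{prop-local}
For all $p<\infty$ and $\varepsilon>0$ there is a constant $C$ such that, for all $n\ge1$ and $z\in\D$,
\[
\|b_n(z)\|_{L^p(\PP)}+\|g_n(z)\|_{L^p(\PP)}\le\frac{Cn^{\varepsilon}}{\sqrt{n(1-|z|)}} .
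\]
\end{proposition}

As in the linear theory of Chen, Han, Qiu and Wang \cite{CHQW1,CHQW2}, we bound the fluctuation by a square sum over generations and over the arcs of each generation. Since $b_n$ is not linear in $\mu$, we use an Efron--Stein inequality in place of their martingale type inequality. Two further difficulties arise.

First, the influence of an arc is its mass under $|\varphi_n|^2\mu$, so a Steklov-type bound is needed. We obtain it from an entropy estimate for Christoffel functions, a reverse H\"older inequality, and an induction from large scales to small ones.

Second, large arcs have large mass, and their influence is small only because of cancellation. We extract this cancellation by an induction from small scales to large ones. In both inductions the conditional mean is controlled by a rotation through the angle $\pi/n$, which changes the sign of $b_n$.

{\flushleft\it Step 2. Optimality of the exponent: a sum rule.}

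\begin{proposition}\label{prop-sum}
Almost surely,
\[
\sum_{k<n}|\alpha_k|^2=-\sum_{j\le\log_2n}\E[X_j(1)]+O(1).
\]
\end{proposition}

In the two examples, the main term is $\theta\,\E[W-1-\log W]\log n$ and $\frac{\gamma^2}{2}\log n$ respectively.

{\flushleft\it Step 3. The equality $\dim_{NF}(\mu)=1$.}
The two propositions give the two inequalities; see \S\ref{sec-thm}.

\subsection{Organization of the paper}

Section~\ref{sec-pre} collects facts about cascades and orthogonal polynomials. Section~\ref{sec-ent} contains the deterministic estimates, and \S\ref{sec-stek} proves the Steklov-type bound. Propositions~\ref{prop-local} and~\ref{prop-sum} are proved in \S\ref{sec-decay} and \S\ref{sec-opt}. The theorem and its corollary follow in \S\ref{sec-thm} and \S\ref{sec-equi}.

\section{Preliminaries}\label{sec-pre}

\subsection{Notation}

The arc with centre $x$ and length $\min(s,1)$ is $I(x,s)$. The centre of an arc $I$ is $x_I$, and $3I=I(x_I,3|I|)$. For $z\in\D$ we write
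\[
\delta(z)=1-|z|,\qquad P_z(x)=\frac{1-|z|^2}{|x-z|^2},\qquad P_z[\sigma]=\int P_z\,d\sigma,
\]
and $P_z[f]=P_z[fm]$ for a function $f$. The space of polynomials of degree at most $n$ is $\cP_n$. The degree $n$ is always large.

We abbreviate $\|\cdot\|_{L^p(\PP)}$ to $\|\cdot\|_p$. We write $Y\prec a$ if $\|Y\|_p\lesssim_{p,\varepsilon}n^\varepsilon a$ for all $p<\infty$ and $\varepsilon>0$, uniformly in the parameters on which $Y$ depends. This relation is preserved by sums, products, integration in a parameter, and maxima over $n^{O(1)}$ parameter values.

An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O_p(n^{-p})$ for every $p$. If $Y\prec a$, then $|Y|\le n^\varepsilon a$ w.o.p.\ for each $\varepsilon>0$. The converse holds when $Y\prec n^{C}$ and $a\ge n^{-C}$, as will always be the case.

Let $Y$ be a bounded function of finitely many independent random elements. Let $Y^{(i)}$ be obtained by replacing the $i$-th element with an independent copy. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives, for $p\ge2$,
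\begin{equation}\label{ES}
\|Y-\E Y\|_p\lesssim_p\Big\|\Big(\sum_i|Y-Y^{(i)}|^2\Big)^{1/2}\Big\|_p .
\end{equation}

\subsection{The cascade and its modifications}

Let $\nu_k=\lim_je^{X_{k+1}+\dots+X_j}m$, so that $\nu_0=\mu_\infty$. The law of $\nu_k$ is rotation invariant. Since $\E\nu_k\le m$, this measure almost surely does not charge a countable set that is independent of it. Hence $\nu_k=e^{X_{k+1}}\nu_{k+1}$.

\begin{lemma}\label{lem-mass}
If $|I|=2^{-k}$, then $\|\log(2^k\nu_k(I))\|_p\lesssim_p1$ for every $p<\infty$.
\end{lemma}

\begin{proof}
Consider the martingale $Y_j=2^k\int_Ie^{X_{k+1}+\dots+X_j}dm$. Split $Y_j-Y_{j-1}$ over the arcs of $\cD_j$, and sort these arcs by their index modulo $4$. Given the earlier layers, the terms in each class are independent and centred. The inequalities of von Bahr--Esseen and Jensen give
\[
\E|Y_j-Y_{j-1}|^{p_0}\lesssim\Big(2^{1-p_0}\sup_i\E[e^{p_0X_i(1)}]\Big)^{j-k}.
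\]
By (H4), $2^k\nu_k(I)$ has mean $1$ and is bounded in $L^{p_0}$. This controls the upper tail of its logarithm. It also shows that $\PP(2^k\nu_k(I)\ge\frac12)\ge c_0>0$.

For $i\ge2$, the arc $I$ contains $2^{i-2}$ pairwise non-adjacent arcs of $\cD_{k+i}$. Their $\nu_{k+i}$-masses are independent. Choose the first one with mass at least $2^{-k-i-1}$, if there is one. This choice is independent of $X_{k+1},\dots,X_{k+i}$, so (H3) gives
\[
\PP\big(\log(2^k\nu_k(I))<-t-i-1\big)\le(1-c_0)^{2^{i-2}}+(C_pi/t)^p .
\]
Taking $i=\lceil\sqrt t\,\rceil$ shows that the lower tail decays faster than every power.
\end{proof}

Our inductions require a class of measures that is closed under interpolation of the first layers.

\begin{definition*}
A \emph{modification of order $k$} is a measure $e^h\nu_k$, where the real random function $h$ is independent of all $\xi_I$ with $|I|<2^{-k}$ and satisfies
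\[
\|[h]_I\|_p\le(k+1)C_p\qquad\text{for all $p$ and all arcs $I$ of length }2^{-k}.
\]
\end{definition*}

After enlarging the constants $C_p$, the measure in Theorem~\ref{thm} is a modification of order $0$. A modification of order $k$ is also one of every higher order. All estimates below are uniform over modifications. If $r=2^{-k}\ge1/n$, then
\begin{equation}\label{hbound}
\sup_\T|h|\prec1,\qquad\TV(h;J)\prec|J|/r\quad\text{for }|J|\ge r .
\end{equation}

\subsection{Two Schur functions}\label{sec-schur}

Let $\mu$ be any finite positive measure with support $\T$. We drop the index $n$, and write
\[
b=\varphi/\varphi^*,\qquad\rho=|\varphi|^2\mu,\qquad G(z)=P_z[\rho].
\]
We use the following standard facts \cite[Chapters 1 and 2]{Simon}. The function $b$ is a finite Blaschke product. In $L^2(\mu)$ we have $\varphi\perp\cP_{n-1}$ and $\varphi^*\perp x\cP_{n-1}$. The reproducing kernel of $\cP_{n-1}$ is
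\begin{equation}\label{CD}
K(z,x)=\frac{\varphi^*(z)\overline{\varphi^*(x)}-\varphi(z)\overline{\varphi(x)}}{1-z\bar x}.
\end{equation}
For $z\in\D$, define
\[
A(z)=\int\frac{x\,\overline{\varphi^*(x)}}{x-z}\,d\mu(x),\qquad
B(z)=\int\frac{z\,\overline{\varphi(x)}}{x-z}\,d\mu(x),\qquad g=\frac BA,
\]
\[
\lambda(z)=\min\Big\{\int|Q|^2P_z\,d\mu:\ Q\in\cP_n,\ Q(z)=1\Big\}.
\]
The first identity below is Khrushchev's formula \cite{Kh}, in which $g/z$ is the $n$-th Schur iterate of $\mu$. We give a direct proof that also yields the other two.

\begin{lemma}\label{lem-id}
The function $g$ is analytic in $\D$, and $|g|<1$. Moreover, at each $z\in\D$,
\begin{equation}\label{poisson}
G=\re\frac{1+bg}{1-bg},\qquad P_z[b\rho]=\frac{b}{1-bg}+\overline{\Big(\frac{g}{1-bg}\Big)},
\end{equation}
\begin{equation}\label{theta}
\Theta(z):=\frac{(1-|b|^2)(1-|g|^2)}{|1-bg|^2}=(1-|z|^2)\,K(z,z)\,\lambda(z).
\end{equation}
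\end{lemma}

\begin{proof}
For $Q\in\cP_n$, the quotient $(Q(x)-Q(z))/(x-z)$ lies in $\cP_{n-1}$. Hence
\begin{equation}\label{rep}
Q(z)A=\int\frac{xQ\,\overline{\varphi^*}}{x-z}\,d\mu,\qquad Q(z)B=\int\frac{zQ\,\overline{\varphi}}{x-z}\,d\mu .
\end{equation}
Take $Q=\varphi$ and $Q=\varphi^*$, and use $P_z(x)=\frac{x}{x-z}+\overline{(\frac{z}{x-z})}$. At the point $z$ we get
\begin{equation}\label{wr}
\varphi^*A-\varphi B=1,\qquad G=\re(\varphi^*A+\varphi B),\qquad P_z[b\rho]=\varphi A+\overline{\varphi^*B}.
\end{equation}
Consider
\[
R(x)=\frac{A(z)\varphi^*(x)-B(z)\varphi(x)}{x-z}.
\]
By \eqref{wr}, $R-\frac1{x-z}\in\cP_{n-1}$. For $S\in\cP_{n-1}$, write $\overline S=\bar x^{\,n-1}\tilde S$ on $\T$, with $\tilde S\in\cP_{n-1}$. Then \eqref{rep} gives
\[
\int R\,\overline S\,d\mu=A\,\tilde S(z)B-B\,\tilde S(z)A=0
\]
(for $z=0$, by continuity). Thus $R$ is the component of $\frac1{x-z}$ orthogonal to $\cP_{n-1}$. Using \eqref{wr} again,
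\[
\lambda(z)=(1-|z|^2)\int|R|^2d\mu=(|A|^2+|B|^2)G-2\re\big(\overline AB\,P_z[b\rho]\big)=|A|^2-|B|^2 .
\]
In particular $|A|>|B|$. Since $\varphi^*A=1/(1-bg)$, the identities follow from \eqref{wr} and \eqref{CD}.
\end{proof}

From now on, $Z$ denotes either $b$ or $g$.

\begin{lemma}\label{lem-der}
Let $\mu_t$ be a differentiable path of such measures, with $\dot\mu_t=\sigma$. Then
\begin{align}
\dot b(z)&=-\int\big(1-b(z)\overline{b(x)}\big)\big(xb(x)-zb(z)\big)\frac{|\varphi(x)|^2\,d\sigma(x)}{x-z},\label{db}\\
\dot g(z)&=\int\big(1-g(z)b(x)\big)\big(z\overline{b(x)}-xg(z)\big)\frac{|\varphi(x)|^2\,d\sigma(x)}{x-z}.\label{dg}
\end{align}
In particular,
\begin{equation}\label{dZ}
|\dot Z(z)|\le4\int\frac{|\varphi(x)|^2}{|x-z|}\,d|\sigma|(x).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot\Phi\in\cP_{n-1}$ and $\dot\Phi^*\in x\cP_{n-1}$. Differentiating the orthogonality relations gives, for $S\in\cP_{n-1}$,
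\begin{equation}\label{dorth}
\int\dot\Phi\,\overline S\,d\mu=-\int\Phi\,\overline S\,d\sigma,\qquad
\int\dot\Phi^*\,\overline{xS}\,d\mu=-\int\Phi^*\,\overline{xS}\,d\sigma .
\end{equation}
Therefore $\dot\Phi(z)=-\int K(z,x)\Phi\,d\sigma$ and $\dot\Phi^*(z)=-\int z\bar xK(z,x)\Phi^*d\sigma$. Together with \eqref{CD}, this gives \eqref{db}.

Define $\hat A$ and $\hat B$ like $A$ and $B$, with $\Phi$ in place of $\varphi$. Writing $\frac1{x-z}=R+S$ with $S\in\cP_{n-1}$ and using \eqref{dorth}, we find
\[
\partial_t\hat A=\int xR\,\overline{\Phi^*}\,d\sigma,\qquad\partial_t\hat B=\int zR\,\overline\Phi\,d\sigma .
\]
Since $g=\hat B/\hat A$ and $R(x)=A(z)\varphi^*(x)(1-g(z)b(x))/(x-z)$, formula \eqref{dg} follows.
\end{proof}

\section{An entropy-type inequality for Christoffel functions}\label{sec-ent}

This section is deterministic. Set
\[
w(x)=n\,\mu(I(x,1/n)),\qquad\Delta(x,s)=\log\frac{\mu(I(x,2s))}{\mu(I(x,s))},\qquad
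V(x)=\sum_{i\in\mathbb Z}2^{-|i|/8}\Delta(x,2^i/n)^2 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{doub}
\Big|\log\frac{\mu(I(x,2^i/n))}{\mu(I(x,1/n))}\Big|\lesssim2^{|i|/8}+V(x),\qquad i\in\mathbb Z .
\end{equation}
We assume that, for some $\Lambda\ge\log n$,
\begin{equation}\label{crude}
e^{-\Lambda}\le\mu(I)\le e^{\Lambda}\qquad\text{whenever }|I|\ge1/(8n).
\end{equation}
Bernstein's inequality then gives
\begin{equation}\label{bern}
\sup_\T|Q|^2\le4e^\Lambda\int|Q|^2d\mu,\qquad Q\in\cP_n .
\end{equation}

\subsection{The two Christoffel functions}

The next proposition compares both factors in \eqref{theta} with the same geometric mean of $w$. Logarithmic integrals localized by the Poisson kernel were used by Bessonov and Denisov \cite{BD} for measures in the Szeg\H{o} class. Here $\mu$ may be singular.

\begin{proposition}\label{prop-ent}
There is an absolute constant $C$ such that, if \eqref{crude} holds and $n\delta(z)\ge4\Lambda$, then
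\begin{align}
\log\big((1-|z|^2)K(z,z)\big)&\ge-P_z[\log w]-C(1+P_z[V]),\label{entK}\\
\log\lambda(z)&\ge P_z[\log w]-C(1+P_z[V]).\label{entL}
\end{align}
\end{proposition}

\begin{proof}
Write $\delta=\delta(z)$.

{\flushleft\it Proof of \eqref{entK}.} Fix an even probability density $\psi$ on $\mathbb R$ with Fourier transform supported in $(-1,1)$ and with $\psi(t)\lesssim e^{-\sqrt{|t|}}$. Let $k_n(e^{2\pi it})=\sum_{l\in\mathbb Z}n\psi(n(t+l))$, and put $\tilde w=w+k_n*\mu$. By \eqref{doub},
\[
\tilde w\lesssim w\sum_{i\ge0}\exp\big(-c_12^{i/2}+C2^{i/8}+CV\big)\lesssim we^{CV}.
\]
The function $k_n*(P_z/\tilde w)$ is a positive trigonometric polynomial of degree less than $n$. It therefore equals $|Q|^2$ for some $Q\in\cP_{n-1}$ without zeros in $\D$. We have $\int|Q|^2d\mu\le1$, so $K(z,z)\ge|Q(z)|^2$. By Jensen's inequality,
\[
\log|Q(z)|^2=P_z\big[\log|Q|^2\big]\ge\int(k_n*P_z)\log(P_z/\tilde w)\,dm .
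\]
Now $\int|k_n*P_z-P_z|\,dm\lesssim1/(n\delta)$ and $|\log(P_z/\tilde w)|\lesssim\Lambda$. So we may replace $k_n*P_z$ by $P_z$ at a bounded cost. Since $P_z[\log P_z]=-\log(1-|z|^2)$, we obtain \eqref{entK}.

{\flushleft\it Proof of \eqref{entL}.} We bound $\int|Q|^2P_z\,d\mu/|Q(z)|^2$ from below for $Q\in\cP_n$. Reflecting the zeros of $Q$ out of $\D$ preserves $|Q|$ on $\T$ and does not decrease $|Q(z)|$. So we assume that $Q$ has no zeros in $\D$.

If $\sup_\T|Q|>e^{n\delta}|Q(z)|$, then by \eqref{bern} the ratio is at least $\frac\delta8e^{2n\delta-\Lambda}\ge\frac18e^{6\Lambda}$. This suffices, because $\log w\le2\Lambda$.

Otherwise, the non-negative harmonic function $\log(\sup_\T|Q|/|Q|)$ is at most $n\delta$ at $z$. Harnack's inequality gives $|Q'(z)/Q(z)|\le2n$. Let $\zeta$ run over the zeros of $Q$, and put
\[
H(u)=n-2u\frac{Q'(u)}{Q(u)}=n-\deg Q+\sum_\zeta\frac{\zeta+u}{\zeta-u},
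\]
\[
N(x)=1+\frac{|H(x)|}{n}+\Big(\sum_\zeta\frac1{n^2|x-\zeta|^2}\Big)^{1/2}.
\]
Then $\re H\ge0$ in $\D$ and $|H(z)|\le5n$. We claim that
\begin{equation}\label{Nbound}
P_z[N^{1/2}]\lesssim1 .
\end{equation}
Since $|H|^{1/2}\le\sqrt2\,\re H^{1/2}$, we have $P_z[|H|^{1/2}]\lesssim\sqrt n$. For the sum over zeros, let $\varrho=1-1/n$. Then $\sum_\zeta(n|\varrho x-\zeta|)^{-2}\le\re H(\varrho x)/n$, so
\begin{equation}\label{zeros}
\sum_\zeta\int\frac{P_z(x)\,dm(x)}{n^2|\varrho x-\zeta|^2}\le\frac{\re H(\varrho z)}{n}\lesssim1 .
\end{equation}
This controls the zeros with $|x-\zeta|\ge1/n$, for which $|\varrho x-\zeta|\le2|x-\zeta|$. The other zeros contribute at most $\sum_\zeta(n|x-\zeta|)^{-1/2}\mathbf 1_{\{|x-\zeta|<1/n\}}$ to $N^{1/2}$. The $P_z$-integral of each term is $O(P_z(\zeta/|\zeta|)/n)$, and is therefore bounded by a constant times the corresponding term of \eqref{zeros}. This proves \eqref{Nbound}.

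Apply the inequality $\log|1+u|\ge\re u-|u|^2$, valid for $|u|\le\frac12$, to the factors of
\[
\frac{Q(y)}{Q(x)}=\prod_\zeta\Big(1+\frac{y-x}{x-\zeta}\Big).
\]
It shows that $|Q(y)|\ge|Q(x)|/2$ when $|y-x|\le c_2/(nN(x))$. By \eqref{doub},
\[
\log\Big(n\int_{I(x,1/n)}|Q|^2d\mu\Big)\ge\log|Q(x)|^2+\log w(x)-C\big(N(x)^{1/8}+V(x)\big).
\]
Finally, $P_z$ is comparable to a constant on arcs of length $1/n$, so
\[
\int|Q|^2P_z\,d\mu\gtrsim\int P_z(x)\Big(n\int_{I(x,1/n)}|Q|^2d\mu\Big)dm(x).
\]
Jensen's inequality and \eqref{Nbound} now give \eqref{entL}.
\end{proof}

\subsection{A reverse H\"older inequality}

Fix a constant $C_*$. We call $\mu$ \emph{$(\Lambda,\ell)$-good} if \eqref{crude} holds with $\log n\le\Lambda\le n\ell/4$, and $P_z[V]\le C_*$ whenever $\delta(z)\ge\ell$.

The function $\Delta$ of a convex combination of two measures is at most the larger of their functions $\Delta$. By \eqref{theta} and Proposition~\ref{prop-ent}, every convex combination of two good measures therefore satisfies
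\begin{equation}\label{angle}
\Theta(z)\ge L^{-2}\qquad\text{for }\delta(z)\ge\ell,
\end{equation}
where $L$ depends only on $C_*$. For $a\in\D$, put
\[
\rho_a=\frac{|1-\bar ab|^2}{1-|a|^2}\,\rho,\qquad G_a(z)=P_z[\rho_a].
\]

\begin{lemma}\label{lem-RH}
Assume \eqref{angle}. There is $q>1$ such that, on $\{\delta(z)>\ell\}$, each function $G_a^q$ is comparable to a positive harmonic function, and
\begin{equation}\label{Gb}
G\asymp\frac1{1-|b|^2}.
\end{equation}
The exponent $q$ and the constants depend only on $L$. Moreover, $G_{b(z)}(z)=1$.
\end{lemma}

\begin{proof}
Let $b_a=\frac{b-a}{1-\bar ab}$, $g_a=\frac{g-\bar a}{1-ag}$ and
\[
F_a=\frac{1+b_ag_a}{1-b_ag_a}=\frac{(1+|a|^2)(1+bg)-2\bar ab-2ag}{(1-|a|^2)(1-bg)}.
\]
By \eqref{poisson}, $G_a=\re F_a$. This gives the last assertion.

The quantity $1-\Theta$ is the squared pseudo-hyperbolic distance between $b$ and $\bar g$. It is unchanged when $(b,g)$ is replaced by $(b_a,g_a)$. Since $(1-|b_a|^2)(1-|g_a|^2)\le(1-|b_ag_a|)^2$, we get $|1-b_ag_a|\le L(1-|b_ag_a|)$, and hence $|F_a|\le L\re F_a$. So $F_a$ takes values in a fixed sector of opening less than $\pi$. As in the classical proof of Kolmogorov's theorem on conjugate functions, it follows that $G_a^q\asymp\re(F_a^q)$ for some $q>1$.

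For $a=0$, the sector condition gives $G\gtrsim1/|1-bg|$. By \eqref{angle},
\[
|1-bg|^2\le2L^2(1-|b|^2)\,|1-bg|.
\]
This proves the lower bound in \eqref{Gb}. The upper bound follows from $G\le2/(1-|b|)$.
\end{proof}

From now on $c=1-1/q$. Harnack's inequality in the disc $\{\delta(z)>\ell\}$ gives
\begin{equation}\label{harn}
G_a((1-y)x)\lesssim(y'/y)^{1-c}\,G_a((1-y')x),\qquad x\in\T,\quad2\ell\le y\le y'\le1 .
\end{equation}

\subsection{Changing the measure on one arc}

The two measures in the next lemma may be mutually singular on $3I$.

\begin{lemma}\label{lem-block}
Let $\mu$ and $\mu'$ be $(\Lambda,\ell)$-good and agree outside $3I$, where $|I|=r\ge\ell$ and $r\Lambda^{2/c}\le1/4$. Then, for $\delta(z)\ge r$,
\[
|Z(z;\mu)-Z(z;\mu')|\lesssim\Lambda^{C}\,\frac{r\,G((1-2r)x_I;\mu)}{|x_I-z|},
\]
with constants depending only on $C_*$.
\end{lemma}

\begin{proof}
Let $\mu_t=(1-t)\mu+t\mu'$ and $\tau(t)=\min(t,1-t)$, so that $|\dot\mu_t|\le\mathbf 1_{3I}\,\mu_t/\tau(t)$. Put $t_0=e^{-6\Lambda}$. By \eqref{dZ} and \eqref{bern}, the value of $Z$ at any point with $\delta\ge r$ changes by $O(n^{-3})$ on each of the intervals $[0,t_0]$ and $[1-t_0,1]$. On the remaining interval, $\int dt/\tau(t)\le12\Lambda$.

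We first show that the value of $G$ above $I$ is stable. Let $r'=2r\Lambda^{2/c}$ and $z'=(1-r')x_I$. We work with the measure $\mu_t$ and take $a=b(z')$. Since $G_a(z')=1$, \eqref{harn} gives
\[
\rho_a(3I)\lesssim r\,G_a((1-2r)x_I)\lesssim r(r'/r)^{1-c}\lesssim r'\Lambda^{-2}.
\]
On $\T$ we have $|xb(x)-z'a|\le|1-\bar ab(x)|+|x-z'|$. Also $(1-|a|^2)^{-1}\lesssim G(z')\le2/r'$ by \eqref{Gb}. Hence \eqref{db} and the Cauchy--Schwarz inequality yield
\[
\frac{|\dot b(z')|}{1-|a|^2}\le\frac1{\tau(t)}\bigg(\frac{\rho_a(3I)}{r'}+\Big(\frac{\rho_a(3I)}{1-|a|^2}\Big)^{1/2}\bigg)\lesssim\frac1{\Lambda\tau(t)}.
\]
Thus $1-|b(z')|^2$ changes by a bounded factor on $[t_0,1-t_0]$. The same is true on the two end intervals, because this quantity is always $\gtrsim1/n$. By \eqref{Gb}, $G(z';\mu_t)\asymp G(z';\mu)$ for all $t$. Harnack's inequality now gives
\[
\rho(3I;\mu_t)\lesssim r'G(z';\mu)\lesssim(r'/r)^2\,r\,G((1-2r)x_I;\mu).
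\]
Insert this in \eqref{dZ} and integrate over $[t_0,1-t_0]$. The error $O(n^{-3})$ is absorbed, since $G\gtrsim1$.
\end{proof}

\section{A mesoscopic Steklov bound}\label{sec-stek}

\subsection{Cascades are good}

\begin{lemma}\label{lem-good}
There is $C_*$, depending only on the layers, with the following property. If $0<\varepsilon<\eta<1$ and $2^{-k}\ge n^{-1+\eta}$, then every modification of order $k$ is $(n^\varepsilon,n^{-1+\eta})$-good w.o.p.
\end{lemma}

\begin{proof}
Choose $j$ with $2^{-j}\asymp n^{-1+\eta/2}$, and write $\mu=e^h\nu_j$ as a modification of order $j$. Let $\Delta^\circ$ be the function $\Delta$ of the measure $\nu_j$.

Given $s\le2^{-j}$, choose $j'\ge j$ with $2^{-j'}\le s<2^{1-j'}$, and write $\nu_j=e^{X_{j+1}+\dots+X_{j'}}\nu_{j'}$. For $j<l\le j'$, the variable $\TV(X_l;I(x,2s))$ has bounded moments by (H3), and mean $O(2^ls)$ by stationarity. By the Cauchy--Schwarz inequality, its $L^p$ norm is $O_p((2^ls)^{1/(2p)})$. Summing over $l$ and using Lemma~\ref{lem-mass}, we get
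\begin{equation}\label{D0}
\|\Delta^\circ(x,s)\|_p\lesssim_p1,\qquad\|\log\nu_j(I(x,s))\|_p\lesssim_p\log(1/s),
\end{equation}
with constants independent of $\eta$. Apply the second bound to a partition of $\T$ into $16n$ equal arcs. With \eqref{hbound}, it gives $\sup_{|I|\ge1/(8n)}|\log\mu(I)|\prec1$. In particular \eqref{crude} holds w.o.p.

Partition $\T$ into equal arcs $J$ of length comparable to $n^{-1+\eta}$. It remains to show that the average of $V$ over each $J$ is bounded w.o.p.\ by a constant independent of $\eta$. By the bounds just proved, $\Delta(x,s)\prec1$ uniformly in $s>0$. So the terms of $V$ with $2^{|i|}>n^{\eta/4}$ contribute $\prec n^{-\eta/32}$.

For the other terms, put $s=2^i/n$. Then $\Delta(x,s)\le\Delta^\circ(x,s)+\operatorname{osc}(h;I(x,2s))$. By \eqref{hbound},
\[
\frac1{|J|}\int_J\operatorname{osc}(h;I(x,2s))^2\,dm(x)\lesssim\frac{s}{|J|}\,\sup_\T|h|\;\TV(h;3J)\prec s2^j\lesssim n^{-\eta/4}.
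\]
By (H2), the process $\Delta^\circ(\cdot,s)^2$ has dependence range $O(2^{-j})$. Its average over $J$ has bounded mean by \eqref{D0}. By the Marcinkiewicz--Zygmund inequality, it differs from that mean by $O_p((2^j|J|)^{-1/2})=O_p(n^{-\eta/4})$ in $L^p$. Summing with the weights $2^{-|i|/8}$ finishes the proof.
\end{proof}

We fix this $C_*$, and with it the constants $q$ and $c$.

\subsection{Fluctuation and conditional mean}

Let $\mu=e^h\nu_k$ be a modification of order $k$, and let $r=2^{-k}$. Put
\[
M(y)=\max_{\delta(z)\ge y}G(z).
\]
For $I\in\cD_k$, call $(\xi_{I'})_{I'\subsetneq I}$ the \emph{bundle} of $I$. Let $Z^{(I)}$ be obtained from $Z$ by resampling this bundle.

\begin{lemma}\label{lem-sq}
Let $\eta,\varepsilon>0$, $n^{-1+\eta}\le r\le n^{-1/2}$ and $\delta=\delta(z)\ge r$. Then, w.o.p.,
\[
\sum_{I\in\cD_k}|Z(z)-Z^{(I)}(z)|^2\le n^\varepsilon\,\frac r\delta\,M(2r)\,M(\delta).
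\]
\end{lemma}

\begin{proof}
Each resampled measure has the law of $\mu$ and agrees with $\mu$ outside $3I$. By Lemma~\ref{lem-good}, w.o.p.\ all these measures are $(\Lambda,r)$-good, where $\Lambda$ is an arbitrarily small power of $n$. By Lemma~\ref{lem-block} and Harnack's inequality, the sum is then at most a constant times
\[
\Lambda^{2C}\,r\int\frac{G((1-2r)x)^2}{|x-z|^2}\,dm(x)\le\Lambda^{2C}\,\frac r\delta\,M(2r)\,G((1-2r)z).\qedhere
\]
\end{proof}

Next let $\omega=e^{i\pi/n}$ and $h^\omega(x)=h(\bar\omega x)$. For $0\le t\le1$, the measure $\mu_t=e^{(1-t)h+th^\omega}\nu_k$ is a modification of order $k$. Write $\rho^t$ for its measure $\rho$.

Fix a dyadic length $\ell\in[1/n,r]$. For dyadic arcs $I$ of length $\ell$, put $v_I=\TV(h;3I)$. By \eqref{hbound},
\begin{equation}\label{vI}
\max_Iv_I\prec1,\qquad\sum_{I\subset J}v_I\prec|J|/r\quad\text{for }|J|\ge r .
\end{equation}

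\begin{lemma}\label{lem-mean}
Let $\delta(z)\ge r$. Suppose that $\sum_{I\subset J}v_I\rho^t(I)\prec\beta|J|$, uniformly over $t\in[0,1]$ and over dyadic arcs $J$ with $|J|\ge\delta(z)$. Then
\[
\E[Z(z)\mid h]\prec\beta+\frac1{n\delta(z)} .
\]
\end{lemma}

\begin{proof}
Let $\mu^\omega$ be the image of $\mu$ under $x\mapsto\omega x$. From the definitions,
\[
b(\omega z;\mu^\omega)=\omega^nb(z;\mu),\qquad g(\omega z;\mu^\omega)=\omega^{-n}g(z;\mu),
\]
and $\omega^{n}=-1$. Given $h$, the measures $\mu^\omega$ and $\mu_1$ have the same law. Therefore
\[
2\,\E[Z(z;\mu)\mid h]=\E[Z(z;\mu_0)-Z(\omega z;\mu_1)\mid h].
\]
By the Schwarz lemma, replacing $\omega z$ by $z$ costs $O(1/(n\delta(z)))$. By \eqref{dZ},
\[
|Z(z;\mu_0)-Z(z;\mu_1)|\le4\int_0^1\!\!\int\frac{|h^\omega-h|}{|x-z|}\,d\rho^t\,dt .
\]
On $I$ we have $|h^\omega-h|\le v_I$. Finally, $|x-z|^{-1}\lesssim\sum_J\mathbf 1_J(x)/|J|$ for a family of $O(\log n)$ dyadic arcs $J$ with $|J|\ge\delta(z)$.
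\end{proof}

\subsection{Induction towards small scales}

\begin{proposition}\label{prop-stek}
Let $0<\eta<1/2$ and $2^{-k}\ge n^{-1+\eta}$. For every modification of order $k$, w.o.p.\ we have $|b(z)|\le1/2$ for all $z$ with $\delta(z)\ge n^{-1+\eta}$. On this event,
\begin{equation}\label{stek}
M(n^{-1+\eta})\le3,\qquad\rho(I)\lesssim|I|\quad\text{for }|I|\ge n^{-1+\eta}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{poisson}, $|b|\le1/2$ implies $G\le3$. This gives the second assertion.

Choose dyadic lengths $\ell\asymp n^{-1+\eta/3}$ and $r\asymp n^{-1+2\eta/3}$, rounding upwards. It suffices to treat modifications of order $\log_2(1/r)$. They satisfy \eqref{angle} w.o.p. Put
\[
\kappa=c\eta/12,\qquad\delta_i=\max(n^{-i\kappa},n^{-1+\eta}).
\]
We have $M(\delta_0)=G(0)=1$. Suppose that $M(\delta_i)\le3$ w.o.p.\ for all these modifications, and let $\delta=\delta_{i+1}$. By Harnack's inequality and \eqref{harn}, w.o.p.,
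\[
M(\delta)\lesssim n^\kappa,\qquad M(2r)\lesssim n^\kappa(\delta/r)^{1-c}.
\]
Let $\delta(z)=\delta$. Apply \eqref{ES} to the bundles, conditionally on $h$. Lemma~\ref{lem-sq} gives
\[
b(z)-\E[b(z)\mid h]\prec n^\kappa(r/\delta)^{c/2}\lesssim n^{-\kappa}.
\]

We turn to the conditional mean. Let $J$ be a dyadic arc with $|J|\ge\delta$, and let $z_J=(1-|J|)x_J$. For the measure $\mu_t$, let $u\asymp G^q$ be the harmonic function of Lemma~\ref{lem-RH}. The induction hypothesis applies to $\mu_t$, so w.o.p.
\[
\sum_{I\subset J}\ell\Big(\frac{\rho^t(I)}{\ell}\Big)^q\lesssim\int_Ju((1-2\ell)x)\,dm(x)\lesssim|J|\,u((1-2\ell)z_J)\lesssim|J|\,n^{q\kappa}.
\]
H\"older's inequality and \eqref{vI} give
\[
\sum_{I\subset J}v_I\rho^t(I)\prec n^\kappa(\ell/r)^c|J|\lesssim n^{-\kappa}|J| .
\]
By Lemma~\ref{lem-mean}, $\E[b(z)\mid h]\prec n^{-\kappa}$. Hence $b(z)\prec n^{-\kappa}$.

Apply this at $n$ equally spaced points of the circle $\delta(z)=\delta$. Since $|b'|\le1/\delta$ there, w.o.p.\ $|b|\le1/2$ on this circle, and hence inside it. In particular $M(\delta_{i+1})\le3$ w.o.p. The induction ends after at most $\lceil1/\kappa\rceil$ steps.
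\end{proof}

\section{Square-root decay}\label{sec-decay}

The following lemma turns bounds inside the disc into cancellation on arcs.

\begin{lemma}\label{lem-arc}
Let $1/n\le\ell\le y\le1/2$. Let $\sigma$ be a complex measure with $|\sigma|(I)\lesssim\ell$ for all arcs of length $\ell$. Suppose that $P_z[\sigma]=u_1(z)+\overline{u_2(z)}$ with $u_1,u_2$ analytic, and let $U(s)=\max_{\delta(z)=s}(|u_1|+|u_2|)$. Then, for every arc $J$,
\[
|\sigma(J)|\lesssim\ell\log n+|J|\,U(y)+\int_\ell^yU(s)\,ds .
\]
\end{lemma}

\begin{proof}
We have $|\mathbf 1_J(x)-P_{(1-\ell)x}[\mathbf 1_J]|\lesssim\ell/(\ell+\operatorname{dist}(x,\partial J))$. Therefore
\[
\sigma(J)=\int_J(u_1+\overline{u_2})((1-\ell)x)\,dm(x)+O(\ell\log n).
\]
The integral of $u_l$ is the contour integral of $u_l(\zeta)\,d\zeta/(2\pi i\zeta)$ along $(1-\ell)J$. Deform this contour to two radial segments and the arc $(1-y)J$.
\end{proof}

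\begin{proof}[Proof of Proposition~\ref{prop-local}]
Fix $0<\eta<1/4$. Let $\ell=2^{-k_0}$ be the smallest dyadic length with $\ell\ge n^{-1+\eta}$. Proposition~\ref{prop-stek} applies to all modifications of order at most $k_0$. For $r$ a power of two, consider the statement
\begin{itemize}
\item[$(S_r)$] for every modification of order $k$ and every $z$ with $\ell\le\delta(z)\le\min(r,2^{-k})$,
\[
|b(z)|+|g(z)|\prec n^\eta\big(\ell/\delta(z)\big)^{1/2}.
\]
\end{itemize}
It holds trivially for $r=2^{\lceil\eta\log_2n\rceil}\ell$. We prove that $(S_r)$ implies $(S_{r^2/\ell})$. Each step squares the ratio $r/\ell$, so $O_\eta(1)$ steps give $(S_1)$.

Assume $(S_r)$. Let $\mu$ have order $k$, and let $\delta=\delta(z)$ satisfy $r<\delta\le\min(r^2/\ell,2^{-k})$. Write $r=2^{-k_1}$. Since $k_1>k$, we may regard $\mu=e^h\nu_{k_1}$ as a modification of order $k_1$.

By \eqref{vI} and \eqref{stek}, Lemma~\ref{lem-mean} applies with $\beta=\ell/r$. Hence
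\begin{equation}\label{mean2}
\E[Z(z)\mid h]\prec\ell/r\le(\ell/\delta)^{1/2}.
\end{equation}
Given $h$, the variable $Z(z)$ is a function of the bundles of the arcs in $\cD_{k_0}$ and of the elements $\xi_I$ with $I\in\cD_j$, $k_1<j\le k_0$. We estimate the corresponding square sum in \eqref{ES}. By Lemma~\ref{lem-sq} at order $k_0$ and by \eqref{stek}, the bundles contribute $\prec\ell/\delta$.

Now fix $I\in\cD_j$ with $k_1<j\le k_0$, and put $y=2^{-j}$. Resampling $\xi_I$ replaces $X_j$ by $X_j+\chi$, where $\chi$ vanishes outside $3I$ and $[\chi]_{3I}\prec1$. For each $t\in[0,1]$, the measure $e^{t\chi}\mu$ is a modification of order $j$. In the rest of this step, $b$, $g$ and $\rho$ refer to this measure.

Since $y\le r$, we can apply $(S_r)$ on a net of polynomial size. This gives
\begin{equation}\label{IH}
\sup_{\ell\le\delta(\zeta)\le y}\big(\delta(\zeta)/\ell\big)^{1/2}\big(|b(\zeta)|+|g(\zeta)|\big)\prec n^\eta .
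\end{equation}
By Proposition~\ref{prop-stek}, w.o.p.\ $|1-bg|\ge1/2$ in this region. Apply Lemma~\ref{lem-arc} to $\sigma=b\rho$, using \eqref{poisson} and \eqref{stek}. We obtain
\begin{equation}\label{canc}
\sup_{J\subset3I}\Big|\int_Jb\,d\rho\Big|\prec n^\eta\sqrt{\ell y}.
\end{equation}
By the maximum principle, \eqref{IH} and \eqref{stek}, we also have
\begin{equation}\label{neutral}
|Z(z)|\,\rho(3I)\prec n^\eta(\ell/y)^{1/2}\,y=n^\eta\sqrt{\ell y}.
\end{equation}
Expanding \eqref{db} and \eqref{dg} gives
\begin{align*}
\dot b(z)&=-\int\big[xb(x)+zb(z)^2\,\overline{b(x)}-(x+z)b(z)\big]\frac{\chi(x)\,d\rho(x)}{x-z},\\
\dot g(z)&=\int\big[z\overline{b(x)}+xg(z)^2\,b(x)-(x+z)g(z)\big]\frac{\chi(x)\,d\rho(x)}{x-z}.
\end{align*}
Since $y\le\delta$, the functions $\chi(x)/(x-z)$ and $x\chi(x)/(x-z)$ have norm $[\,\cdot\,]_{3I}\prec1/|x_I-z|$. In each formula, we bound the first two terms by integration by parts and \eqref{canc}, and the third by \eqref{neutral}. After integrating in $t$, we find that resampling $\xi_I$ changes $Z(z)$ by an amount
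\[
\prec\frac{n^\eta\sqrt{\ell y}}{|x_I-z|}.
\]

We have $\sum_{I\in\cD_j}|x_I-z|^{-2}\lesssim1/(y\delta)$. So each generation $j$ contributes $\prec n^{2\eta}\ell/\delta$ to the square sum, and there are $O(\log n)$ generations. By \eqref{ES} and \eqref{mean2}, $Z(z)\prec n^\eta(\ell/\delta)^{1/2}$. This proves $(S_{r^2/\ell})$.

Finally, apply $(S_1)$ with $k=0$. It gives $|b(z)|+|g(z)|\prec n^{3\eta/2}(n\delta(z))^{-1/2}$ for $\delta(z)\ge\ell$. The same bound is trivial for $\delta(z)<\ell$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

Taking $z=0$ and using the Borel--Cantelli lemma, we see that almost surely
\begin{equation}\label{as}
\alpha_n=O(n^{-1/2+\varepsilon})\quad\text{for every }\varepsilon>0 .
\end{equation}

\section{Optimality of the exponent}\label{sec-opt}

\begin{proof}[Proof of Proposition~\ref{prop-sum}]
By the extremal property of $\Phi_n^*$ \cite[Chapter 2]{Simon},
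\[
\lambda(0)=\mu(\T)\prod_{k<n}(1-|\alpha_k|^2)\le\frac1{K(0,0)}.
\]
By Lemma~\ref{lem-good}, almost surely $\mu$ is good for all large $n$. Proposition~\ref{prop-ent} at $z=0$ then gives $\log\lambda(0)=\int\log w\,dm+O(1)$. Since $\sum_k|\alpha_k|^4<\infty$ by \eqref{as}, we get
\[
\sum_{k<n}|\alpha_k|^2=-\int\log w\,dm+O(1).
\]
Let $n=2^l$ and $h=h_0+X_1+\dots+X_l$. Then
\[
\big|\log w(x)-h(x)-\log\big(2^l\nu_l(I(x,2^{-l}))\big)\big|\le\TV(h;I(x,2^{-l})).
\]
The integral of the right side is $2^{-l}\TV(h;\T)$. By (H2), (H3) and Lemma~\ref{lem-mass}, each of the variables
\[
\int X_j\,dm,\qquad2^{-j}\TV(X_j;\T),\qquad\int\log\big(2^j\nu_j(I(x,2^{-j}))\big)\,dm(x)
\]
has bounded mean and variance $O(2^{-j})$. Their deviations from their means are therefore almost surely summable in $j$. Hence $\int\log w\,dm=\sum_{j\le l}\E[X_j(1)]+O(1)$. This proves the proposition for $n=2^l$. The general case follows by monotonicity, since $\E[X_j(1)]$ is bounded.
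\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec-thm}

The first assertion is \eqref{as}, and it gives $\dim_{NF}(\mu)\ge1$. If $\sum_j\E[X_j(1)]=-\infty$, then Proposition~\ref{prop-sum} shows that $\sum_n|\alpha_n|^2=\infty$ almost surely. So the bound $|\alpha_n|^2=O(n^{-D})$ fails for every $D>1$. \qed

\section{Equidistribution}\label{sec-equi}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $0<\eta<1/2$, $\ell=n^{-1+\eta}$ and $\sigma=\rho-m$. By \eqref{poisson},
\[
P_z[\sigma]=u(z)+\overline{u(z)},\qquad u=\frac{bg}{1-bg}.
\]
Apply Proposition~\ref{prop-local} on a net of polynomial size, together with Proposition~\ref{prop-stek}. We find that w.o.p.\ $|u(z)|\le n^\eta/(n\delta(z))$ whenever $\delta(z)\ge\ell$, and $|\sigma|(I)\lesssim\ell$ whenever $|I|=\ell$. Lemma~\ref{lem-arc} with $y=1/2$ then gives
\[
\sup_J|\sigma(J)|\lesssim n^{-1+\eta}\log n\qquad\text{w.o.p.}
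\]
Since $\eta$ is arbitrary, the Borel--Cantelli lemma completes the proof.
\end{proof}

\end{document}
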